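# The polar degree and the branches of a polar curve

Claude

*Autonomous unpublished manuscript*

ABSTRACT

A theorem of Huh bounds the polar degree of a projective hypersurface with isolated singularities from below by the Milnor number of a general hyperplane section through any point that is not the apex of a cone. We prove this theorem by computing the order of vanishing of one function along the branches of a polar curve. The argument is the same in every dimension, and it needs no stratifications, Lefschetz theory, or vanishing cycles. The conjecture of Dimca and Papadima, also proved by Huh, then follows from the adjunction formula.

## 1. Main results

**1.1**
Fix $n \geqslant 2$ and a hypersurface $V(h) \subseteq \mathbb{P}^n$ defined by a form $h \in \mathbb{C}[z_0,\ldots,z_n]$ of degree $d \geqslant 1$. Its *polar degree* $\deg(\mathrm{grad}(h))$ is the number of points in a general fiber of the *gradient map*

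$$\mathrm{grad}(h) : \mathbb{P}^n \dashrightarrow \mathbb{P}^n, \qquad z \longmapsto \left(\frac{\partial h}{\partial z_0} : \cdots : \frac{\partial h}{\partial z_n}\right).$$

Fibers are always taken in the open set where some partial derivative is nonzero. By a theorem of Dimca and Papadima, repeated factors of $h$ do not affect the polar degree [DP03], so we take $h$ to be reduced.

Let $f$ be a local equation of $V(h)$ at a point $x$ which is smooth or an isolated singular point. Teissier's *sectional Milnor number* $\mu^{(i)}(x)$ is the Milnor number at $x$ of the restriction of $f$ to a general $i$-dimensional plane through $x$, that is, the colength of the Jacobian ideal of this restriction [Tei73]. When all singular points are isolated, one has [DP03, Section 3], [FM12, Proposition 2.3]

$$\deg\bigl(\mathrm{grad}(h)\bigr) = (d-1)^n - \sum_{p \in V(h)} \mu^{(n)}(p). \tag{1}$$

We use this formula only for plane cubics.

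Our purpose is to give a short proof of the following two results of Huh [Huh14, Theorems 1 and 2].

THEOREM 1. *Let $V(h)$ be a hypersurface with isolated singularities, and let $x \in V(h)$ be a point of multiplicity $m$. If $V(h)$ is not a cone with apex $x$, then*

$$\deg\bigl(\mathrm{grad}(h)\bigr) \geqslant (m-1)^{n-1}.$$

THEOREM 2. *Under the same hypotheses,*

$$\deg\bigl(\mathrm{grad}(h)\bigr) \geqslant \mu^{(n-1)}(x).$$

The second theorem contains the first. Indeed, $\mu^{(n-1)}(x)$ is the intersection multiplicity of $n-1$ functions of $n-1$ variables, each of order at least $m-1$, and an intersection multiplicity is at least the product of the orders [Ful98, Corollary 12.4].

**1.2**
A hypersurface of polar degree $1$ is called *homaloidal*. Dolgachev classified the homaloidal plane curves [Dol00]. Dimca and Papadima conjectured that, for $n \geqslant 3$, smooth quadrics are the only homaloidal hypersurfaces with isolated singularities [DP03]. Huh confirmed this as an application of Theorem 2 [Huh14, Theorem 4], and we shorten that deduction as well.

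THEOREM 3. *Up to projective equivalence, the homaloidal hypersurfaces with isolated singularities are exactly*

- *the smooth quadrics $z_0^2 + \cdots + z_n^2 = 0$,*
- *the plane cubic $z_0z_1z_2 = 0$, a triangle, and*
- *the plane cubic $z_0(z_1^2 + z_0z_2) = 0$, a conic with a tangent line.*

**1.3**
We know of two earlier proofs of Theorem 2, both topological.

- Huh identifies the difference of the two sides with the rank of a relative homology group. For this he proves a Lefschetz theorem for hyperplanes through an assigned point, using Whitney stratifications, Tibăr's theory of nongeneric pencils, and a theorem of Zariski type. Plane curves are treated separately [Huh14].
- Siersma and Tibăr write the polar degree of an arbitrary hypersurface as a sum of numbers of vanishing cycles, including vanishing cycles at infinity of a polynomial function. They deduce an extension of Theorem 2 to nonisolated singularities [ST22, Theorem 5.4 and Corollary 6.6].

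Both approaches give topological information that we do not recover. For the inequality, however, it suffices to exhibit $\mu^{(n-1)}(x)$ isolated points in one fiber of the gradient map. We find them near $x$ on a polar curve, which the gradient map sends to a line.

Local polar curves go back to Lê and Teissier. The identities (3) and (4) below are the familiar steps in Teissier's computation of the intersection number of a hypersurface with its polar curve [Tei73, Chapter II]. The fact that a general polar curve meets the first polar of $x$ properly, Lemma 5 (ii), appears in [ST22, Section 2]. We reprove these facts. What we add is that, combined with Euler's relation, they give Theorem 2 directly.

To obtain Theorem 3, Huh observes that Theorem 2 forces the Hessian to have corank at most $1$ at each singular point. He then applies the classification of such singularities, a theorem of Dimca [Dim01] which rests on work of du Plessis and Wall [dPW01], and Dolgachev's theorem. We keep the first observation and replace the rest by the adjunction formula for an intersection of $n-1$ first polars. The related idea that the first polars of a homaloidal hypersurface of large degree must be badly singular is found in [CRS08, Section 3].

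**1.4**
In Section 2, we recall a standard fact on finite maps and choose the polar curve. In Section 3, we prove Theorem 2. In Section 4, we prove Theorem 3.

## 2. Fibers and polar curves

**2.1**
We use the *conservation of number* in the following form [GH78, Chapter 5, Section 2]. Let $F : (\mathbb{C}^n,\mathbf{0}) \to (\mathbb{C}^n,\mathbf{0})$ be a holomorphic germ with an isolated zero, and let $B$ be a sufficiently small ball around $\mathbf{0}$. Then, for all $w$ sufficiently close to $\mathbf{0}$, the equation $F = w$ has exactly

$$\dim_{\mathbb{C}} \mathcal{O}_{\mathbb{C}^n,\mathbf{0}}/(F_1,\ldots,F_n)$$

solutions in $B$, counted with multiplicity. In particular, it has at least one. A solution at which the Jacobian matrix is invertible has multiplicity one.

LEMMA 4. *No fiber of $\mathrm{grad}(h)$ has more than $\deg(\mathrm{grad}(h))$ isolated points.*

*Proof.* Take disjoint small balls around $k$ isolated points of the fiber over $w$. Every point sufficiently close to $w$ has a preimage in each ball. Since general points are dense, a general fiber has at least $k$ points. □

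**2.2**
Assume the hypotheses of Theorem 2. Put $x = (1:0:\cdots:0)$, and identify the chart $z_0 = 1$ with $\mathbb{C}^n$, so that $x$ is the origin. Write

$$f = h(1,z_1,\ldots,z_n), \qquad f_i = \frac{\partial f}{\partial z_i}, \qquad g = \frac{\partial h}{\partial z_0}(1,z_1,\ldots,z_n).$$

By Euler's relation, we have in this chart

$$\mathrm{grad}(h) = (g : f_1 : \cdots : f_n), \qquad g = d \cdot f - (z_1f_1 + \cdots + z_nf_n). \tag{2}$$

The polynomial $g$ is nonzero, for otherwise $h$ would not involve $z_0$, and $V(h)$ would be a cone with apex $x$. As functions on $\mathbb{C}^n$, both $f$ and $g$ are unaffected by a linear change of $z_1,\ldots,z_n$.

LEMMA 5. *After a linear change of $z_1,\ldots,z_n$, the function $f$ and its polar curve*

$$\Gamma = \{f_2 = \cdots = f_n = 0,\ f_1 \neq 0\} \subseteq \mathbb{C}^n$$

*have the following properties.*

(i) *The Jacobian matrix of $(f_2,\ldots,f_n)$ has rank $n-1$ at every point of $\Gamma$.*

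(ii) *The polynomial $g$ has only finitely many zeros on $\Gamma$.*

(iii) *The restriction of $f$ to $\{z_1 = 0\}$ has Milnor number $\mu^{(n-1)}(x)$ at the origin.*

*Proof.* Let $U \subseteq \mathbb{C}^n$ be the complement of the critical locus of $f$. Consider

$$\gamma = (f_1 : \cdots : f_n) : U \longrightarrow \mathbb{P}^{n-1},$$

where the target is the space of hyperplanes through the origin. A general hyperplane $H$ is a regular value of $\gamma$, by generic smoothness. The fiber $\gamma^{-1}(H)$ meets $\{g = 0\}$ in a finite set, because $\dim\{g = 0\} \leqslant n-1 = \dim \mathbb{P}^{n-1}$. The Milnor number of $f|_H$ is $\mu^{(n-1)}(x)$ by definition.

Choose coordinates in which $H = \{z_1 = 0\}$. Then $\Gamma = \gamma^{-1}(H)$, so (ii) and (iii) hold. Near $\Gamma$, the map $\gamma$ is given by $(f_2/f_1,\ldots,f_n/f_1)$. Along $\Gamma$, its Jacobian matrix is that of $(f_2,\ldots,f_n)$ divided by $f_1$, which gives (i). □

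## 3. Proof of Theorem 2

**3.1**
*Proof of Theorem 2.* If $x$ is a smooth point, then $\mu^{(n-1)}(x) = 0$ and there is nothing to prove. We may therefore assume that the origin is an isolated critical point of $f$. We use the coordinates of Lemma 5.

By (iii), the map $F = (z_1,f_2,\ldots,f_n)$ has an isolated zero at the origin, with

$$\dim_{\mathbb{C}} \mathcal{O}_{\mathbb{C}^n,\mathbf{0}}/(z_1,f_2,\ldots,f_n) = \mu^{(n-1)}(x).$$

Hence the germ $\{f_2 = \cdots = f_n = 0\}$ is a curve, and $z_1$ vanishes identically on none of its branches. Since the critical point is isolated, this curve coincides near the origin with $\Gamma \cup \{\mathbf{0}\}$. Let $r$ be the number of its branches, and parametrize the $j$-th branch injectively by

$$t \longmapsto z(t), \qquad z(0) = \mathbf{0}, \qquad z_1(t) = t^{a_j}.$$

For small $\varepsilon \neq 0$, the solutions of $F = (\varepsilon,0,\ldots,0)$ near the origin are the points of the branches with $t^{a_j} = \varepsilon$. The Jacobian matrix of $F$ is invertible at each of them: by (i), the kernel of its last $n-1$ rows is spanned by $z'(t)$, and $z_1'(t) \neq 0$. Conservation of number gives

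$$a_1 + \cdots + a_r = \mu^{(n-1)}(x). \tag{3}$$

Now restrict the gradient map to $\Gamma$. By (2),

$$\mathrm{grad}(h)|_\Gamma = (\varphi : 1 : 0 : \cdots : 0), \qquad \varphi = \frac{g}{f_1} = d \cdot \frac{f}{f_1} - z_1.$$

Along the $j$-th branch $f_2,\ldots,f_n$ vanish, so the chain rule reads

$$(f \circ z)'(t) = a_j\, t^{a_j-1} f_1\bigl(z(t)\bigr).$$

Since $f(\mathbf{0}) = 0$, the orders of vanishing at $t = 0$ satisfy

$$\operatorname{ord}(f \circ z) = \operatorname{ord}(f_1 \circ z) + a_j. \tag{4}$$

Thus $f/f_1$ and $z_1$ both have order $a_j$ along the branch, and $\varphi \circ z$ extends holomorphically to $t = 0$ with a zero of order at least $a_j$. By (ii), it is not identically zero. It therefore takes every sufficiently small value $\varepsilon \neq 0$ at $a_j$ or more distinct nonzero values of $t$ near $0$.

Summing over the branches and using (3), we obtain at least $\mu^{(n-1)}(x)$ points in the fiber of $\mathrm{grad}(h)$ over $(\varepsilon : 1 : 0 : \cdots : 0)$. They are isolated in the fiber, because the part of the fiber in $\mathbb{C}^n$ lies in $\Gamma$ and $\varphi$ is nonconstant on each branch. Lemma 4 finishes the proof. □

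**3.2**
The argument makes no use of the singularities of $V(h)$ away from $x$. It applies to an isolated singular point of any hypersurface, in agreement with [ST22, Corollary 6.6]. The exclusion of cones enters only through Lemma 5 (ii): for a cone with apex $x$, the function $\varphi$ is zero, and the gradient map contracts the polar curve to a point.

## 4. Projective hypersurfaces with polar degree one

**4.1**
A *first polar* of $V(h)$ is a hypersurface defined by a linear combination of the partial derivatives of $h$. The base points of the linear system of first polars are the singular points of $V(h)$.

LEMMA 6. *Suppose that $d \geqslant 2$, that $V(h)$ has isolated singularities, and that $\mu^{(n-1)}(x) = 1$ at every singular point $x$. Then $n-1$ general first polars meet transversely at every point of their intersection.*

*Proof.* Away from the base points, this is Bertini's theorem. Let $x$ be one of the finitely many base points, and let $f$ be the equation of $V(h)$ in an affine chart centered at $x$. The restriction of $f$ to a general hyperplane through $x$ has Milnor number $1$, so its Hessian at $x$ is nondegenerate. The Hessian of $f$ at $x$ therefore has rank at least $n-1$. In other words, some $n-1$ of the partial derivatives of $f$ have linearly independent differentials at $x$. Independence is an open condition, so the same holds for the equations of $n-1$ general first polars. □

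**4.2**
Recall that a transverse intersection of hypersurfaces of degrees $e_1,\ldots,e_{n-1}$ in $\mathbb{P}^n$ is a smooth connected curve $C$, with canonical bundle $\mathcal{O}_C(e_1 + \cdots + e_{n-1} - n - 1)$ [Har77, Exercise II.8.4].

*Proof of Theorem 3.* Let $V(h)$ be homaloidal with isolated singularities. Then $d \geqslant 2$, and $V(h)$ is not a cone, since the partial derivatives of $h$ are linearly independent. By Theorem 2, we have $\mu^{(n-1)}(x) = 1$ at every singular point. By Lemma 6, the intersection of $n-1$ general first polars is a smooth connected curve $C$, and

$$\omega_C \simeq \mathcal{O}_C\bigl((n-1)(d-1) - n - 1\bigr) = \mathcal{O}_C\bigl((n-1)(d-2) - 2\bigr).$$

Apart from finitely many base points, $C$ is the preimage of a general line under $\mathrm{grad}(h)$. This map is an isomorphism between two dense open subsets of $\mathbb{P}^n$, and a general line meets the second of them. Hence $C$ is rational, and $\omega_C$ has negative degree. This means that

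$$(n-1)(d-2) < 2,$$

so either $d = 2$ or $(n,d) = (2,3)$.

It remains to decide which quadrics and plane cubics are homaloidal. The gradient map of a quadric is linear, and it is invertible exactly when the quadric is smooth. By (1), a reduced plane cubic is homaloidal exactly when its Milnor numbers add up to $3$. The reduced plane cubics are as follows.

| Cubic | Sum of Milnor numbers |
|---|---|
| smooth | 0 |
| irreducible with a node | 1 |
| irreducible with a cusp | 2 |
| smooth conic and a secant line | 2 |
| smooth conic and a tangent line | 3 |
| three nonconcurrent lines | 3 |
| three concurrent lines | 4 |

Each of the two types with sum $3$ forms a single projective equivalence class, represented by the equation in the statement. □
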